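# On the Conductance Crossover and the Localization Length in Mesoscopic Films with Random Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We present rigorous results for a two-dimensional Anderson model in which only the two lateral boundaries are disordered. For a square film with $N$ channels at the band center, we show that inverting all the boundary energies changes the conductance $\sigma$ by at most two quanta. For uniformly distributed energies of width $\delta$, we prove that $\langle\sigma\rangle$ passes through a minimum for all large $N$. In the limit of large $N$, the ratio $\langle\sigma\rangle/N$ behaves as $1-2\delta^2/3\pi^2$ at weak disorder and as $1-4/\delta$ at strong disorder. For a long film with Lorentzian boundary disorder of any half-width $W$, we bound the Lyapunov exponents from both sides. Away from the band center, the localization length is of the order $(W+1/W)N^3$, and its coefficient is determined within a factor $\pi^2/3$. At the band center, it is of the order $(W+1/W)N^2$, up to one logarithm.

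---

Thin polycrystalline silicon films have been proposed for single-electron memory devices. Berman *et al.* [1] described the electrons in such a film by a tight-binding model with one site per grain. For an $11\times11$ lattice at the band center, they found numerically a crossover of the conductance when only two boundaries are randomized. This observation raises two questions. I). Does the crossover survive in a large film, and what laws hold on its two sides? II). Over what length does boundary disorder localize the electrons?

A recovery of transport at strong surface disorder was later found numerically in shell-doped nanowires [2]. It is usually explained by an approximate mapping of strong disorder in the outer layer onto weak disorder in the next layer (see, for example, [3]). In the perturbation theory of rough waveguides, the lowest mode has a mean free path proportional to the cube of the width [4]. Long ballistic flights in wires with rough edges were studied in [5]. These works do not give controlled bounds on the localization length at fixed disorder.

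Rigorous results are of a different kind. For a waveguide with a random boundary condition, localization has been proved near the bottom of the spectrum [6]. For a strip with bulk disorder, the published upper bounds on the localization length known to us are roughly exponential in the width [7], and there are weak-disorder expansions at fixed width [8]. The sharp dependence on the width is known for band and block models, where each slice carries a full random matrix [9]. A proof of pure point spectrum for bulk disorder in the plane has also appeared [10].

Below we answer question I in the geometry of [1], for arbitrary size, and question II for Lorentzian disorder. To our knowledge, the second result gives the first matching upper and lower bounds in the width for a boundary-disordered strip at fixed disorder. The molecular dynamics part of [1] is not considered.

We use the strip with sites $(m,n)$, $m\in\mathbb Z$, $n=1,\dots,N$, and unit hopping between nearest neighbors. The sites $(m,1)$ and $(m,N)$, $m=1,\dots,M$, carry independent random energies $\varepsilon$. All other site energies are zero, and the two clean half-strips are the electrodes. The Fermi energy is $E$, and $\sigma$ is the sum of the transmission probabilities. Brackets denote the disorder average, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The positive constants $c,C$ do not depend on $N$ or on the disorder strength.

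**I.** <u>Duality between weak and strong disorder, and the crossover of the conductance in a square film.</u>

Let $M=N\ge6$ and $E=0$. Put $L=2N+2$ and $b=L^{-1}\cot(\pi/L)$, so that $b\to1/\pi$ as $N\to\infty$.

**Result 1.** *For almost every set of boundary energies,*
$$|\sigma(\varepsilon)-\sigma(1/\varepsilon)|\le2,\tag{1}$$
*where $1/\varepsilon$ means that every boundary energy is inverted. If the energies are uniformly distributed in $[-\delta/2,\delta/2]$, then for all $\delta>0$,*
$$cN\min(\delta^2,\delta^{-1})\le N-\langle\sigma\rangle\le CN\min(\delta^2,\delta^{-1})+2.\tag{2}$$
*Moreover, uniformly in $N$,*
$$N-\langle\sigma\rangle=\left(\tfrac23+o(1)\right)b^2N\delta^2\qquad(\delta\to0),\tag{3}$$
$$\left|N-\langle\sigma\rangle-4\pi bN/\delta\right|\le2+o(1)N/\delta\qquad(\delta\to\infty).\tag{4}$$

By (2), for all large $N$ the minimum of $\langle\sigma\rangle$ lies in a fixed interval $c\le\delta\le C$, and its depth is proportional to $N$.

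*Unfolding of the boundaries.* At $E=0$ the wave numbers are $k=\pm\pi j/(N+1)$, $j=1,\dots,N$. The corresponding transverse mode is $\sqrt{2/(N+1)}\,\sin(\pi-|k|)n$, and the speed is $2|\sin k|$. We place the boundary sites on a ring of $L$ sites, sending $(m,1)$ to $x=m$ and $(m,N)$ to $x=m+N+1$. We also multiply amplitudes on the second boundary by $(-1)^N$. On both boundaries, a wave of unit flux then equals $\sqrt{2|\sin k|/L}\,e^{ikx}$.

The retarded Green's function of the clean strip between boundary sites in columns $m,m'$ is
$$G_0=\frac{-i}{N+1}\sum_{0<k<\pi}\zeta_k\sin k\;e^{-ik|d|},\qquad d=m-m'.$$
Here $\zeta_k=1$ for the same boundary, and $\zeta_k=\cos(N+1)k=\pm1$ for opposite boundaries. In the second case,
$$\zeta_k\sin k=-\sin Nk,\qquad \zeta_k\cos kd=\cos k(d+N+1).$$
Since $|d|<N$, orthogonality of the sines shows that $\mathrm{Re}\,G_0$ is $-1/2$ for neighbors on the ring and zero otherwise. The imaginary part is the kernel of $-|\sin k|$ on the ring. So $G_0$ is a restriction of $-U$, where
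$$U=\cos k+is=e^{i|k|},\qquad s=|\sin k|.$$
The matrix $U$ is symmetric and unitary. This is the origin of the duality.

Let $V$ be a real diagonal matrix on the ring, with $1+UV$ invertible. Let $P_\pm$ project on $0<\pm k<\pi$. Define
$$T=V(1+UV)^{-1},\qquad S=1-2i\,s^{1/2}Ts^{1/2},\qquad R(V)=\|P_-SP_+\|_2^2.\tag{5}$$
The identity $T-T^*=-2iT^*sT$ shows that $S$ is unitary. It acts trivially on the modes $k=0,\pi$, so also $R=\|P_+SP_-\|_2^2$.

The film corresponds to $V=\varepsilon$ on the boundary sites and $V_0=V_{N+1}=0$. Invertibility holds for almost every $\varepsilon$, because $\det(1+UV)$ is a nonzero polynomial. In this case (5) is the Lippmann–Schwinger formula for the scattering matrix, and $R=N-\sigma$.

For two potentials we have
$$T-T'=(1+VU)^{-1}(V-V')(1+UV')^{-1}.\tag{6}$$
If they differ at $r$ sites, their reflection matrices are contractions whose difference has rank at most $r$. Interlacing of singular values gives
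$$|R(V)-R(V')|\le r.\tag{7}$$

We shall also use the geometric sum $\sum_{0<k<\pi}e^{ikd}$. It equals $i\cot(\pi d/L)$ for odd $d$, and $-1$ for even $d\not\equiv0\pmod L$. It follows that
$$U_{xx}=2ib,\qquad(sP_\pm)_{xx}=b,\qquad|U_{xy}|+|(sP_\pm)_{xy}|\le C\,\mathrm{dist}(x,y)^{-2}\quad(x\neq y).\tag{8}$$

*Duality.* For invertible $V$,
$$T(V)=U^*-U^*(V+U^*)^{-1}U^*,\qquad T(V^{-1})=(V+U)^{-1}.$$
Since $1-2isU^*=U^{*2}$, we obtain
$$S(V)=U^*S(V^{-1})^*U^*,\qquad R(V)=R(V^{-1}).\tag{9}$$
To prove (1), put $V_0=V_{N+1}=t$ and apply (9). Remove the two entries $1/t$ using (7), and let $t\to0$.

*The upper bound in (2).* If $\|V\|\le1/2$, then $\|T\|_2\le2\|V\|_2$. Removing the larger entries by (7), we find for general $V$
$$R(V)\le16\sum_x\min(V_x^2,1/4).$$
We apply this to $\varepsilon$, with $\langle\varepsilon^2\rangle=\delta^2/12$, and to $1/\varepsilon$, with $\langle\min(\varepsilon^{-2},1/4)\rangle\le2/\delta$. Together with (1), this gives the bound.

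*The lower bound in (2).* Since $P_+$ commutes with $U$,
$$[P_+,V]=(1+VU)[P_+,T](1+UV).\tag{10}$$
We evaluate (10) between local test vectors. Call a site $x$ good if $|V_{x+1}|,\dots,|V_{x+5}|\le a$, where $a$ is a small absolute constant. For a good site, define $y$ on $\{x,x+1,x+2\}$ by $y_x=1$ and
$$\sum_zy_z(1+V_z)=0,\qquad\sum_z(-1)^zy_z(1-V_z)=0.\tag{11}$$
The determinant of this system for $y_{x+1},y_{x+2}$ has modulus $2-2V_{x+1}V_{x+2}$. Hence $y$ is affine in $V_x$, with bounded coefficients. Define $y'$ in the same way on $\{x+3,x+4,x+5\}$.

On each half-circle $0\le\pm k\le\pi$, the Fourier transform of $(1+UV)y$ is the trigonometric polynomial $\sum_zy_z(1+e^{\pm ik}V_z)e^{-ikz}$. By (11), it is divisible by $\sin k$. Therefore
$$(1+UV)y=s(P_+w_++P_-w_-),$$
where $w_\pm$ are supported within a bounded distance of $x$, and $\|w_\pm\|\le C(1+|V_x|)$. The same holds for $y'$, with bounded vectors $w'_\pm$.

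By (10), the number $y'^{\,t}[P_+,V]y$ is thus a combination of boundedly many entries, near $(x,x)$, of the four matrices $P_\pm s[P_+,T]sP_\pm$ (with independent signs). By (5), each matrix has squared Hilbert–Schmidt norm at most $R$. Summing over $x$ gives
$$\sum_{x\ \mathrm{good}}\frac{|y'^{\,t}[P_+,V]y|^2}{1+V_x^2}\le CR(V).\tag{12}$$

Now
$$y'^{\,t}[P_+,V]y=\sum_{z',z}y'_{z'}(P_+)_{z'z}(V_z-V_{z'})y_z=A+BV_x,$$
where $A,B$ depend only on $V_{x+1},\dots,V_{x+5}$. When these five entries vanish, $y'=(1,0,-1)$ and
$$|B|=L^{-1}\left[\cot(3\pi/L)-\cot(5\pi/L)\right]\ge\frac4{15\pi^2}.$$
The entries of $P_+$ are bounded by one. Hence we can fix $a$, independently of $N$, so that $|B|\ge c$ at every good site.

We keep $1\le x\le N-5$ in (12). For independent entries with a common symmetric distribution, the cross term averages to zero, and
$$\langle R\rangle\ge cN\,\mathrm{Prob}(|V_1|\le a)^5\left\langle\frac{V_1^2}{1+V_1^2}\right\rangle.$$
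For $\delta\le4/a$, the choice $V=\varepsilon$ gives $cN\delta^2$. For $\delta>4/a$, we apply (12) to $V^{-1}$, using (9) and $t\to0$ as before. The probability is then at least $1/2$, and $\langle(1+\varepsilon^2)^{-1}\rangle\ge c/\delta$. This proves (2).

*The two asymptotic laws.* For small $\delta$, we have $\|T-V\|_2\le C\delta\|V\|_2$. By (8),
$$\left\langle\|2P_-s^{1/2}Vs^{1/2}P_+\|_2^2\right\rangle=4b^2\cdot2N\cdot\delta^2/12,$$
which gives (3).

For (4), we use (1) and take $V=1/\varepsilon$ on the boundary sites. Fix a large number $K$, and call a site resonant if $|\varepsilon_x|\le K$. Let $Z$ be the set of resonant sites with no other resonant site within distance $K$. By (7), setting $V=0$ on the remaining resonant sites changes $\langle R\rangle$ by $O(NK^3/\delta^2)$.

Write what is left as $V'+V''$, where $V'$ is the part on $Z$. Then $\|V''\|\le1/K$ and $\langle\|V''\|_2^2\rangle\le4N/(K\delta)$. The matrix $T(V')$ is the inverse of $\varepsilon+U$ restricted to $Z$. By (8), it differs by $O(K^{-2})$ in operator norm from
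$$T_Z=\mathrm{diag}\,\left((\varepsilon_x+2ib)^{-1}\right)_{x\in Z}.$$
In particular, $(1+UV')^{-1}=1-UT(V')$ is bounded, and for large $K$ it stays bounded when $V''$ is added. From (6) and $\langle|Z|\rangle\le4NK/\delta$, we get
$$\left\langle\|T(V'+V'')-T_Z\|_2^2\right\rangle\le\frac{CN}{K\delta}.$$
Using (8) once more,
$$\|2P_-s^{1/2}T_Zs^{1/2}P_+\|_2^2=\left(1+O(K^{-4})\right)\sum_{x\in Z}\frac{4b^2}{\varepsilon_x^2+4b^2}.$$
The mean of the last sum is $(2N/\delta)\,[2\pi b+O(K^{-1})+O(K^2/\delta)]$. Letting first $\delta\to\infty$ and then $K\to\infty$ proves (4).

**II.** <u>Localization length of a long film, and its crossover at the band center.</u>

Let now $M\to\infty$, and let the boundary energies have the Lorentzian density $W/[\pi(W^2+\varepsilon^2)]$ [11]. Put
$$\Omega=W+1/W.$$
The transfer matrix $Y$ through $M$ columns is symplectic, with singular values $e^{\pm\ell_p}$, $0\le\ell_1\le\dots\le\ell_N$. Since the disorder has a finite logarithmic moment, the limits $\gamma_p=\lim\ell_p/M$ exist almost surely and in the mean [12]. The localization length is $\xi=1/\gamma_1$.

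Fix $E_0<4$. In this section the constants may depend on $E_0$.

**Result 2.** *There are $N_0$ and $c_0>0$ such that, for all $W>0$, $|E|\le E_0$, $N\ge N_0$ and $1\le p\le c_0N$,*
$$\frac{c\,p^2}{\Omega N^3\left(\sqrt{|E|}+\frac pN\ln\frac{2N}p\right)}\le\gamma_p\le\frac{C\,p^2}{\Omega N^3\left(\sqrt{|E|}+\frac pN\right)}.\tag{13}$$
*For fixed $W>0$ and $0<|E|<4$, as $N\to\infty$,*
$$\frac1{4\pi^2}-o(1)\le\frac{\xi}{\Omega N^3\sqrt{|E|(4-|E|)}}\le\frac1{12}+o(1).\tag{14}$$

In particular, $\xi$ is of the order $\Omega N^3|E|^{1/2}$ for $(\ln N/N)^2\le|E|\le E_0$. At $E=0$,
$$c\,\Omega N^2\le\xi\le C\,\Omega N^2\ln N.$$

The replacement $\varepsilon\to-iW$ gives the averaged Green's function exactly [11]. With more than one channel, it yields only a lower bound on $\xi$ [13]. We derive that bound by subharmonicity, as in [14]. For the opposite bound we use a generating determinant and an imaginary gauge field, ideas taken from [15]. The field is spread along the film, in the spirit of [16].

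The substitution $\psi\to(-1)^{m+n}\psi$, $\varepsilon\to-\varepsilon$ reverses the sign of $E$, so we take $E\ge0$.

*An averaging inequality.* For a real symmetric matrix $K$ and nonnegative diagonal matrices $A,B$, put
$$D(K,A,B)=\det\begin{pmatrix}A&-K\\K&B\end{pmatrix}.$$
Suppose first that $A,B>0$. The matrix has a positive definite symmetric part, and it becomes symmetric on multiplication by $\mathrm{diag}(1,-1)$. Its Schur complement on the two indices of a site $x$ inherits both properties. Hence
$$D=D'\,(K'^2+A'B'),\qquad D',A',B'>0.$$
Changing $K_{xx},A_{xx},B_{xx}$ shifts the real numbers $K',A',B'$ by the same amounts and leaves $D'$ unchanged.

The Lorentzian average of a logarithm is
$$\langle\ln|\varepsilon-z|\rangle=\ln\big|\mathrm{Re}\,z+i(W+|\mathrm{Im}\,z|)\big|.\tag{15}$$
So for any real $\phi$,
$$\left\langle\ln[(K'+\varepsilon)^2+A'B']\right\rangle=\ln\left[K'^2+(W+\sqrt{A'B'})^2\right]\le\ln\left[K'^2+(A'+We^{\phi})(B'+We^{-\phi})\right].$$

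Let $K_0$ be the clean Hamiltonian of the $M\times N$ rectangle minus $E$, and let $\Pi$ project on the rows $n=1,N$. Averaging over the boundary sites one at a time gives, for any real diagonal $\phi$,
$$\langle\ln D(K_0+\varepsilon,A,B)\rangle\le\ln D(K_0,\,A+W\Pi e^{\phi},\,B+W\Pi e^{-\phi}).\tag{16}$$
Since $D$ is continuous and increases with $A$ and $B$, this extends to $A,B\ge0$.

Let $\Lambda$ project on the columns $m=1,M$. For $\kappa\ge0$ we choose
$$\phi_m=\kappa(2m-M-1),\qquad A=\Lambda e^{\phi},\qquad B=\Lambda e^{-\phi},\qquad u=\kappa(M-1).$$

*The left side of (16).* With $K=K_0+\varepsilon$, the equations $K\psi=A\chi$ and $K\chi=-B\psi$ say that $\psi$ and $\chi$ solve the Schrödinger equation with the end conditions
$$(\chi_1,\chi_0)=e^{u}J(\psi_1,\psi_0),\qquad(\chi_{M+1},\chi_M)=-e^{-u}J(\psi_{M+1},\psi_M).$$
Here $J(\psi,\psi')=(-\psi',\psi)$. We eliminate the columns successively. The hopping blocks have determinants of modulus one, and the factors $e^{\mp uN}$ from the two ends cancel. Using $YJY^t=J$, we get
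$$D=|\det(e^uYJ+e^{-u}JY)|=\det(e^u+e^{-u}Y^tY)=\prod_p(2\cosh2u+2\cosh2\ell_p).$$
Therefore $M^{-1}\langle\ln D\rangle\to2\sum_p\max(\gamma_p,\kappa)$.

*The right side of (16).* We multiply the matrix on both sides by $\mathrm{diag}(e^{-\phi/2},e^{\phi/2})$. The resulting matrix $X$ has the same determinant and is bounded uniformly in $M$. Up to a term of rank at most $4N$, it is block circulant, with the symbol
$$\begin{pmatrix}W\Pi&\bar\lambda-h\\h-\lambda&W\Pi\end{pmatrix},\qquad\lambda=E-2\cos(k+i\kappa).$$
Here $h$ is the $N\times N$ transverse hopping matrix.

Let $Q_\pm(\lambda)$ be the characteristic polynomials of $h$ on vectors even and odd under $n\to N+1-n$. Put $e_\pm=(|1\rangle\pm|N\rangle)/\sqrt2$ and $g_\pm=e_\pm^{\,t}(\lambda-h)^{-1}e_\pm$. The logarithm of the determinant of the symbol is
$$f(\lambda)=\sum_\pm\ln\left[|Q_\pm|^2\,(1+W^2|g_\pm|^2)\right].$$
For $t>0$, we have $\ln|\det X|\le\frac12\ln\det(X^*X+t)$. The term of bounded rank changes this expression by an amount bounded in $M$. Letting $M\to\infty$ and then $t\to0$, we obtain
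$$\sum_p\max(\gamma_p,\kappa)\le I(\kappa),\qquad I(\kappa)=\frac1{4\pi}\int_0^{2\pi}f\big(E-2\cos(k+i\kappa)\big)\,dk.\tag{17}$$

*Comparison with absorbing boundaries.* Let $\mu_j$ be the eigenvalues of $h-iW\Pi$, that is, the zeros of $Q_\pm(1+iWg_\pm)$. An eigenvector cannot vanish at $n=1$, so $\mathrm{Im}\,\mu_j<0$. Define
$$\gamma_j^0=|\mathrm{Im}\,k_j|,\qquad2\cos k_j=E-\mu_j.$$
Jensen's formula gives $I(0)=\sum_j\gamma_j^0$.

By (15), $\langle\ln|\varepsilon-z|\rangle\ge\ln|-iW-z|$. Factoring in one variable at a time, we get $\langle\ln|F|\rangle\ge\ln|F(-iW,\dots,-iW)|$ for any polynomial $F$ in the boundary energies. We apply this to the $r\times r$ minors of $Y$. It shows that the sum of the $r$ largest $\gamma_p$ is at least the sum of the $r$ largest $\gamma_j^0$.

For $r=N$ there is equality, by (17) at $\kappa=0$. Subtracting, we arrive at
$$\gamma_1+\dots+\gamma_r\le\text{the sum of any $r$ of the numbers }\gamma_j^0,\tag{18}$$
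$$\sum_p\max(\kappa-\gamma_p,0)\le I(\kappa)-I(0).\tag{19}$$
It remains to estimate the nonrandom right sides.

*The upper bound in (13).* Consider $h+\Pi/g$, where $g$ is a number. Its even and odd eigenvectors with eigenvalue $2\cos q$ have the form $\psi_n=\sin(qn-\alpha)$, with $\psi_1=g\psi_0$. This gives
$$(N+1)q=\pi j+2\alpha(q),\qquad\alpha(q)=\arctan\frac{\sin q}{\cos q-g},\qquad j\in\mathbb Z.\tag{20}$$

Take $g=i/W$. In the disc $|q|\le1/4$, the function $\alpha$ is analytic, with $\alpha(0)=0$ and $|\alpha'|\le C$ uniformly in $W$. For real $q$, we have $|\mathrm{Im}\,\alpha|\le C|q|/\Omega$. So for $N\ge N_0$ and $1\le j\le2c_0N$, equation (20) defines a contraction of the disc. Its solutions give distinct eigenvalues $\mu_j=2\cos q_j$, with
$$q_j=\frac{\pi j}{N+1}\left(1+O(N^{-1})\right),\qquad|\mathrm{Im}\,q_j|\le\frac{Cj}{\Omega N^2}.$$

The equation for $k_j$ reads $\cos^2(k_j/2)=z_j$, where $z_j=\sin^2(q_j/2)+E/4$. For small $c_0$,
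$$|z_j|\le1-c,\qquad\mathrm{Re}\,z_j\ge c\,(E+j^2/N^2),\qquad|\mathrm{Im}\,z_j|\le\frac{Cj^2}{\Omega N^3}.$$
Hence
$$\gamma_j^0\le C|\mathrm{Im}\sqrt{z_j}|\le\frac{Cj^2}{\Omega N^3(\sqrt E+j/N)}.$$
Since $p\gamma_p\le\gamma_1+\dots+\gamma_{2p}$, inequality (18) gives the upper bound.

*The lower bound in (13).* The functions
$$\Theta_\pm=\frac{1-iWg_\pm}{1+iWg_\pm}=\prod_\mu\frac{\lambda-\bar\mu}{\lambda-\mu}$$
map the upper half-plane into the unit disc. The product runs over the $\mu_j$ of the given parity. The function $f$ is smooth and even in $\mathrm{Im}\,\lambda$. In the upper half-plane,
$$\Delta f=\rho_+^2+\rho_-^2,\qquad\rho_\pm=\frac{2|\Theta_\pm'|}{1+|\Theta_\pm|^2}.$$

The curve $E-2\cos(k+i\kappa)$ is an ellipse. Its half-height above a real point $x$ is
$$\eta(x)=\tanh\kappa\,\sqrt{4\cosh^2\kappa-(x-E)^2},$$
and we set $\eta=0$ outside it. By Green's formula, $4\pi I'(\kappa)$ is the integral of $\Delta f$ over the interior of the ellipse. In particular, $I'$ is nondecreasing.

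We omit the parity index and put $\lambda=x+iy$, $y>0$. Write $|\Theta|=\exp(-\sum_\mu\vartheta_\mu)$, where $\vartheta_\mu=\ln(|\lambda-\mu|/|\lambda-\bar\mu|)$. Then
$$\tanh\vartheta_\mu=\frac{2y\,|\mathrm{Im}\,\mu|}{|x-\mu|^2+y^2}.$$
The Schwarz–Pick lemma gives $\rho\le y^{-1}\tanh\sum_\mu\vartheta_\mu$. Since $\tanh$ is subadditive and bounded by one,
$$\rho\le\min\left(\tau(x),\frac1y\right),\qquad\tau(x)=\sum_\mu\frac{2|\mathrm{Im}\,\mu|}{|x-\mu|^2}=|\Theta'(x)|=\frac{2W|g'(x)|}{1+W^2g(x)^2}.$$
Thus $\int_0^\eta\rho^2dy\le\tau\min(\eta\tau,2)$. In the variable $\theta=2\arctan Wg$, we have $\tau\,dx=|d\theta|$. Therefore
$$I'(\kappa)\le\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\sum_x\min\big(\eta(x)\tau(x),2\big),\tag{21}$$
where the sum runs over the solutions of $Wg_\pm(x)=\tan(\theta/2)$ for both parities.

The eigenvalues of $h$ divide the real axis into $N+1$ intervals. We number them $j=1,2,\dots$ from the nearer end, so that the two unbounded intervals have $j=1$. The functions $g_\pm$ are monotonic on each interval, so each interval contains at most two solutions.

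To bound $\tau$, put $\psi=(x-h)^{-1}e_\pm$, so that $|g'|=\|\psi\|^2$. This vector obeys the free recursion with $\psi_0=1/\sqrt2$ and $\psi_1=g/\sqrt2$. For $x=2\cos q$, $0<q<\pi$,
$$\psi_n=\frac{\psi_1\sin nq-\psi_0\sin(n-1)q}{\sin q}.$$
Since $W(1+g^2)/(1+W^2g^2)\le\Omega$, we get $\tau\le2\Omega N\min(N,1/\sin q)^2$. For $|x|\ge2$, the spectral representation gives $|g'|\le|g|/\mathrm{dist}(x,\mathrm{spec}\,h)$, and so $\tau\le N^2$.

On the $j$-th interval we also have $4-x^2\le Cj^2/N^2$. Hence, for $\kappa\le1/N$,
$$\tau\le C\Omega N^3/j^2,\qquad\eta\le C\kappa\,(\sqrt E+j/N).\tag{22}$$
Substituting into (21),
$$I'(\kappa)\le C\sum_{j=1}^N\left[\min\left(1,\frac{\kappa\Omega N^3\sqrt E}{j^2}\right)+\min\left(1,\frac{\kappa\Omega N^2}{j}\right)\right].$$

Take $\kappa$ equal to the left side of (13), with a small constant $a$ in place of $c$. Then
$$\kappa\le1/N,\qquad\kappa\Omega N^3\sqrt E\le ap^2,\qquad\kappa\Omega N^2\le\frac{ap}{\ln(2N/p)}.$$
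Comparison with integrals bounds the two sums by $2\sqrt a\,p$ and $Ca\ln(e/a)\,p$. So $I'(\kappa)\le p/2$ for sufficiently small $a$. Now (19) gives $p(\kappa-\gamma_p)\le p\kappa/2$, that is, $\gamma_p\ge\kappa/2$. This proves (13).

*The coefficients in (14).* Fix $W$ and $0<E<4$, and put $v=\sqrt{E(4-E)}$. Equation (20) with $g=i/W$ gives
$$\mathrm{Im}\,q_1\sim\frac{2\pi}{\Omega N^2},\qquad|\mathrm{Im}\,\mu_1|\sim\frac{4\pi^2}{\Omega N^3},\qquad\gamma_1^0\sim\frac{4\pi^2}{v\Omega N^3}.$$
By (18), $\gamma_1\le\gamma_1^0$. This is the left inequality in (14).

For the right inequality, fix $\theta$ with $g=W^{-1}\tan(\theta/2)\ne0,1$. The points $x$ in (21) are the eigenvalues of $h+\Pi/g$. Those just below $2$ are given by (20), with $q\sim\pi j/N$ and $\alpha\sim q/(1-g)$, $j=1,2,\dots$. For them $\psi_n=-\sin(qn-\alpha)/(\sqrt2\sin\alpha)$. So, for fixed $j$ and uniformly in $0<\kappa\le1/N$,
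$$\tau\sim\frac{N^3}{2\pi^2j^2}\,\frac{W(1-g)^2}{1+W^2g^2},\qquad\eta\sim\kappa v.$$
The factor $W(1-g)^2/(1+W^2g^2)$ equals $W\cos^2\frac\theta2+W^{-1}\sin^2\frac\theta2-\sin\theta$. Its mean over $\theta$ is $\Omega/2$.

The solutions with $x\ge2$ contribute $O(\kappa N^2)$. Those near or below $-2$ lie outside the ellipse. By (22), the intervals with $j>j_0$ contribute at most $C\kappa\Omega N^3/j_0$, uniformly in $\theta$. Dominated convergence in (21), together with $\sum j^{-2}=\pi^2/6$, therefore gives
$$I'(\kappa)\le(1+o(1))\,\kappa\,\xi_0,\qquad\xi_0=v\Omega N^3/24.$$
Taking $\kappa=1/\xi_0$ in (19), we find $\gamma_1\ge(1-o(1))/(2\xi_0)$. This proves (14).

The crossover observed in [1] thus persists at large size, and at the band center it reflects an exact duality. In a long film it appears as the factor $W+1/W$ in the localization length. Two points remain open. Result 2 is proved only for the Lorentzian distribution, since the proof depends on (15). Also, at $E=0$ the two bounds on $\xi$ differ by a factor $\ln N$. This factor comes from a sum over long flights, similar to those in [5], and we do not know whether interference removes it.
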